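\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\ci}{\mathcal{C}^I}
\newcommand{\cf}{\mathcal{C}^F}
\newcommand{\rf}{r^F}
\newcommand{\ri}{r^I}
\newcommand{\kf}{k^F}
\newcommand{\ki}{k^I}
\newcommand{\nf}{n^F}
\newcommand{\nii}{n^I}

\begin{document}

\title{A Counting Proof of the Bandwidth Bounds for\\
MDS Convertible Codes in the Split Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the lower bounds of Wang and Hu on the bandwidth cost
of stable MDS convertible codes in the split regime. Certain sets of unread
subsymbols can be erased and then recovered, first with the final code and then
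with the initial code, so they are no larger than the initial redundancy. All
the bounds follow from this count. The proof uses neither ranks nor entropy,
and it does not assume linearity. It also gives the sharp bound recently found
for $\rf<\kf<\ri$.
\end{abstract}

\section{Introduction}

A distributed storage system protects its data with an $[n,k]$ erasure code.
Since disks fail at different rates at different ages, storage can be saved by
changing $n$ and $k$ over time~\cite{KRG19}. The \emph{convertible codes} of
Maturana and Rashmi~\cite{MR22a} are designed to make such a change cheaper than
encoding everything again. In the \emph{merge regime} several codewords become
one, and in the \emph{split regime} one codeword becomes several.

A conversion may be charged for the symbols it touches (\emph{access cost}) or
for the data it moves (\emph{bandwidth cost}). For linear MDS codes the optimal
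access cost was found in~\cite{MR22a,MMR20}. The optimal bandwidth cost in the
merge regime was found in~\cite{MR23}.

For bandwidth in the split regime, Maturana and Rashmi~\cite{MR22b} obtained a
first bound from a cut in an information-flow graph. They observed that it is
not always attainable and conjectured a further constraint. Wang and
Hu~\cite{WH25} proved stronger bounds for linear conversion, starting from an
inclusion between column spaces of generator matrices. Singhvi, Chopra and
Rashmi~\cite{SCR25} used entropy inequalities to prove bounds for systematic
codes that need not be linear, and Shi and Fang~\cite{SF26} carried that method
over to locally repairable codes. The bounds of~\cite{WH25} and~\cite{SCR25} are
tight when $\rf\ge\kf$ or $\ri\le\kf$. Recently, Wang and Hu~\cite{WH26} settled
the remaining range for linear conversion with a larger family of rank
inequalities and matching constructions.

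\subsection{Our Contribution}

We reprove the main results of~\cite{WH25}, namely its Theorems~1--3, in all of
their cases. No result from the literature is used in the proofs.

\begin{itemize}
\item \textbf{One counting argument.}
A single erasure pattern gives all the constraints that we need
(Lemma~\ref{lem:count}). It replaces the column-space inclusion and the rank
estimates of~\cite{WH25,WH26}, and it needs none of the mutual-information
lemmas of~\cite{SCR25}.

\item \textbf{Direct derivation of the bounds.}
Each bound in Theorems~\ref{thm:1}--\ref{thm:3} is read off from a linear
identity, so no feasible region has to be analyzed. The proofs apply to
nonlinear codes and procedures, and Appendix~\ref{app} proves the sharp bound
of~\cite{WH26} in the same generality.

\item \textbf{Relation to prior work.}
The inequalities in Lemma~\ref{lem:count} are known for linear conversion. The
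cases $s=0,1$ are the constraints of~\cite{WH25}, and the whole family
is~\cite[Lemma~4]{WH26}. Our contribution is the proof. The closest earlier
argument is the cut in~\cite[Lemma~1]{MR22b}, which is our pattern for $s=0$ and
decodes with the final code only. We add a second decoding step with the
initial code. Decoding locally and then globally is a familiar idea from codes
with locality, such as pyramid codes~\cite{HCL13}. Averaging over subsets is
also used in~\cite{WH25,SCR25,WH26}.
\end{itemize}

\subsection{Preliminaries}

Write $[n]=\{1,\dots,n\}$. An $[n,k,\ell]$ \emph{MDS array code} is a set of
$q^{k\ell}$ words in $(\F^\ell)^n$, each determined by any $k$ of its $n$
\emph{symbols}. The $\ell$ entries of a symbol are its \emph{subsymbols}. Thus
any $n-k$ damaged symbols can be restored from the others, and any $k$ symbols
take all $q^{k\ell}$ possible values. The code need not be linear. We identify
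it with a bijective encoder defined on $\F^{k\ell}$.

\begin{definition}[MDS Convertible Codes~\cite{MR22a,MR22b}]
Let $\lambda\ge2$. An $[\nii,\ki=\lambda\kf;\nf,\kf;\ell]$ MDS convertible code
consists of an $[\nii,\ki,\ell]$ MDS array code $\ci$, an $[\nf,\kf,\ell]$ MDS
array code $\cf$, and a procedure that turns
$\ci(\mathbf m_1,\dots,\mathbf m_\lambda)$ into
$\cf(\mathbf m_1),\dots,\cf(\mathbf m_\lambda)$ for all
$\mathbf m_i\in\F^{\kf\ell}$. The redundancies are $\ri=\nii-\ki\ge1$ and
$\rf=\nf-\kf\ge1$.
\end{definition}

The procedure keeps some initial symbols as final symbols. These are called
\emph{unchanged}. The other initial symbols are \emph{retired}, and the other
final symbols are \emph{new}. The procedure reads a fixed set of
$\beta_j\le\ell$ subsymbols from the $j$-th initial symbol, and it computes the
new symbols from the data read. Its \emph{read bandwidth cost} is
$R=\sum_{j=1}^{\nii}\beta_j$.

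\begin{definition}[Stable Convertible Codes~\cite{MR22a}]
An MDS convertible code is \emph{stable} if no MDS convertible code with the
same parameters has more unchanged symbols.
\end{definition}

The following description of stable codes is standard~\cite{MR22b,WH25}.

\begin{lemma}\label{lem:stable}
In a stable code the unchanged symbols form $\lambda$ disjoint \emph{groups} of
size $\kf$, and the other $\ri$ initial symbols are retired. The $i$-th final
codeword consists of the $i$-th group and $\rf$ new symbols.
\end{lemma}

\begin{proof}
Any $\kf+1\le\ki$ initial symbols take $q^{(\kf+1)\ell}$ values, which is more
than $|\cf|$. So each final codeword keeps at most $\kf$ initial symbols.
Re-encoding with systematic encoders keeps $\lambda\kf$ symbols in total. Hence
a stable code also keeps $\lambda\kf$, exactly $\kf$ in each final codeword.
\end{proof}

A stable code therefore always writes $\lambda\rf\ell$ subsymbols, and only $R$
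has to be bounded. From now on we fix a stable
$[\nii,\ki=\lambda\kf;\nf,\kf;\ell]$ MDS convertible code. Let $u$ be the
average of $\beta_j$ over the unchanged symbols, and let $v$ be its average over
the retired symbols. Then
\[
R=\ki u+\ri v,\qquad 0\le u,v\le\ell .
\]
In calculations we abbreviate $k=\kf$, $r=\rf$ and $\rho=\ri$.

\subsection{Organization of This Paper}

Section~\ref{sec:count} contains the counting argument, and
Section~\ref{sec:bounds} deduces the bounds of~\cite{WH25} from it.
Section~\ref{sec:conclusion} compares the proof with the earlier ones.
Appendix~\ref{app} treats the sharp bound of~\cite{WH26}.

\section{A Correctable Pattern of Unread Subsymbols}\label{sec:count}

Erasing unread subsymbols does not affect the computation of the new symbols.
After such erasures we can therefore decode with both codes.

\begin{lemma}\label{lem:count}
Let $s\in\{0,1,\dots,\lambda\}$, $t=\min\{\rf,\kf\}$ and $a=\min\{s\kf,\ri\}$.
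Then
\begin{equation}\label{eq:main}
L_s:=\bigl((\lambda-s)t+a\bigr)u+(\ri-a)v\;\ge\;(\lambda-s)t\ell .
\end{equation}
\end{lemma}

\begin{proof}
Mark $s$ of the $\lambda$ groups. Form a set $E\subseteq[\nii]$ by choosing $t$
symbols from each unmarked group, $a$ symbols from the union of the marked
groups, and $\ri-a$ retired symbols. Erase the unread subsymbols of every symbol
in $E$.

The initial codeword can still be recovered. Everything that the conversion
reads has survived, so we can compute all the new symbols. The final codeword of
an unmarked group then has at most $t\le\rf$ damaged symbols, and $\cf$ restores
them. This leaves at most $a+(\ri-a)=\ri$ damaged symbols in the initial
codeword, and $\ci$ restores those.

There are $q^{\ki\ell}$ initial codewords, so at least $\ki\ell$ subsymbols must
have survived:
\[
(\nii-|E|)\ell+\sum_{j\in E}\beta_j\ge\ki\ell .
\]
Since $|E|=(\lambda-s)t+\ri$, this says that
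\begin{equation}\label{eq:E}
\sum_{j\in E}\beta_j\ge(\lambda-s)t\ell .
\end{equation}

Now make all the choices uniformly at random. The set $E$ always contains
$(\lambda-s)t+a$ unchanged symbols and $\ri-a$ retired symbols. By symmetry,
symbols of the same kind are equally likely to lie in $E$. So the left side
of~\eqref{eq:E} has expectation $L_s$.
\end{proof}

\begin{remark}\label{rem:general}
The proof is the same if, instead of sending $\beta_j$ of its subsymbols, the
$j$-th node sends any function of its symbol that takes at most $q^{\beta_j}$
values. One replaces each symbol in $E$ by the value it sends and counts as
before. All the bounds below hold in this model too.
\end{remark}

\section{Lower Bounds on the Read Bandwidth}\label{sec:bounds}

The three theorems of this section are Theorems~1--3 of~\cite{WH25}, without the
assumption of linearity. They use Lemma~\ref{lem:count} only for $s=0$ and
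$s=1$.

\begin{thm}\label{thm:1}
If $\kf\le\rf$, then $R\ge\ki\ell$.
\end{thm}

\begin{proof}
Here $t=\kf$, so $R=L_0\ge\lambda\kf\ell$.
\end{proof}

In the remaining cases $\rf<\kf$, so $t=r$ and Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:L0}
L_0=\lambda ru+\rho v\ge\lambda r\ell .
\end{equation}

\begin{thm}\label{thm:2}
If $\rf<\kf$ and $\ri\le\kf$, then
\[
R\ge
\begin{cases}
\displaystyle \lambda\kf\ell-\frac{(\kf-\rf)\ri}{\rf}\,\ell,
   &\text{if }\ri\le\rf,\\[3mm]
\displaystyle \lambda\rf\,\frac{(\lambda-1)\kf+\ri}{(\lambda-1)\rf+\ri}\,\ell,
   &\text{if }\rf\le\ri.
\end{cases}
\]
\end{thm}

\begin{proof}
By~\eqref{eq:L0} and $v\le\ell$,
\[
R=\frac kr\,L_0-\frac{(k-r)\rho}{r}\,v
 \ge\lambda k\ell-\frac{(k-r)\rho}{r}\,\ell .
\]
For $s=1$ we have $a=\rho$, so~\eqref{eq:main} reads
$\bigl((\lambda-1)r+\rho\bigr)u\ge(\lambda-1)r\ell$. Therefore
\[
R=L_0+\lambda(k-r)u
 \ge\lambda r\ell+\frac{\lambda(k-r)(\lambda-1)r\ell}{(\lambda-1)r+\rho}
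 =\lambda r\,\frac{(\lambda-1)k+\rho}{(\lambda-1)r+\rho}\,\ell .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:3}
Suppose that $\rf<\kf<\ri$, and put
\[
\Gamma=(\lambda-1)\rf+\kf,\qquad
\Lambda=\lambda(\kf)^2-(\lambda-1)(\kf-\rf)\ri,\qquad
\Delta=(\kf-\rf)\ri+\lambda\kf\rf .
\]
Then
\[
R\ge
\begin{cases}
\lambda\rf\ell,
   &\text{if }\ki\le\ri,\\[2mm]
\displaystyle \frac{\lambda^2(\kf)^2\rf\ell}{\Delta},
   &\text{if }\ki>\ri\text{ and }\Lambda\ge0,\\[3mm]
\displaystyle \ri\ell+
   \frac{\lambda\kf\bigl[(\lambda-1)\rf-(\ri-\kf)\bigr]\ell}{\Gamma},
   &\text{if }\ri<\Gamma\text{ and }\Lambda\le0,\\[3mm]
\displaystyle \frac{(\lambda-1)\rf\ri\ell}{\ri-\kf},
   &\text{if }\ki>\ri\ge\Gamma\text{ and }\Lambda\le0.
\end{cases}
\]
\end{thm}

\begin{proof}
The first bound is $R\ge L_0\ge\lambda r\ell$. For $s=1$ we now have $a=k$, so
\[
L_1=\Gamma u+(\rho-k)v\ge(\lambda-1)r\ell .
\]

Suppose that $\Lambda\ge0$. Expanding gives
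$r\Lambda+\rho(k-r)\Gamma=k\Delta$ and $\Lambda+\lambda(k-r)(\rho-k)=\Delta$.
Comparing the coefficients of $u$ and $v$, we get
\[
\Delta R=\Lambda L_0+\lambda\rho(k-r)L_1
\ge\lambda r\ell\bigl(\Lambda+(\lambda-1)(k-r)\rho\bigr)
=\lambda^2k^2r\ell .
\]
This is the second bound.

Suppose that $\Lambda\le0$. Expanding gives
$\Lambda=\rho\Gamma-\lambda k(\rho-k)$. With $v\le\ell$ and $u\ge0$, this yields
\begin{align*}
\Gamma R&=\lambda kL_1+\Lambda v
  \ge\lambda k(\lambda-1)r\ell+\bigl(\rho\Gamma-\lambda k(\rho-k)\bigr)\ell,\\
(\rho-k)R&=\rho L_1-\Lambda u
  \ge(\lambda-1)r\rho\ell .
\end{align*}
These are the third and fourth bounds.
\end{proof}

\begin{remark}
Each identity in this proof writes the linear form $R$ in terms of $L_1$ and one
of $L_0,v,u$. The number $\Lambda$ is the determinant of the coefficients of
$L_1$ and $R$, which explains why its sign separates the cases. The other side
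conditions only select the best of the valid bounds.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The bounds of~\cite{WH25} follow from the fact that a code with $\ri\ell$
redundant subsymbols cannot correct more than $\ri\ell$ erased subsymbols. We
compare this proof with the earlier ones.

\begin{itemize}
\item The proof in~\cite{WH25} passes to systematic generator matrices,
establishes a column-space inclusion, and uses a minimal procedure to obtain
full column rank. It then estimates ranks of submatrices of both parity
matrices, with separate arguments for $\ri\le\kf$ and $\ri>\kf$, and solves two
linear programs. The proof in~\cite{WH26} merges the rank estimates into one
family, but it starts from the same inclusion and also solves a linear program.
Here Lemma~\ref{lem:count} and the identities of Section~\ref{sec:bounds}
replace all of these steps.

\item The proof in~\cite{SCR25} also avoids linearity. It first develops
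independence properties of MDS codes, a mutual-information inequality and an
averaging lemma for entropies, and it then derives three separate bounds. Here
the MDS property is used only to correct erasures, and the same decoding
argument serves for all parameters.
\end{itemize}

For suitable $\ell$ and $q$, Theorem~\ref{thm:1} is attained by re-encoding and
Theorem~\ref{thm:2} by the codes of~\cite{MR22b}. The first case of
Theorem~\ref{thm:3} and both cases of Theorem~\ref{thm:4} below are attained by
the codes of~\cite{WH26}. All of these constructions are linear. Hence neither
nonlinearity nor computation at the nodes lowers the optimal value of $R/\ell$
for stable MDS conversion in the split regime.

\appendix
\section{The Sharp Bound for $\rf<\kf<\ri<\ki$}\label{app}

This appendix is not needed for Theorems~\ref{thm:1}--\ref{thm:3}. Marking more
than one group gives the following bound, which was proved for linear codes and
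linear procedures in~\cite[Theorem~1]{WH26}.

\begin{thm}\label{thm:4}
Suppose that $\rf<\kf<\ri<\ki$. Write $\ri=m\kf+\delta$ with
$1\le\delta\le\kf$, let $\Delta$ be as in Theorem~\ref{thm:3}, and put
\[
h=\lambda-m,\qquad T=\ri+(h-1)\rf,\qquad
\Lambda_m=\ri(m\kf+h\rf)-\ki\delta .
\]
Then
\[
R\ge
\begin{cases}
\displaystyle \frac{(\ki)^2\rf\ell}{\Delta},
   &\text{if }\Lambda_m\ge0,\\[3mm]
\displaystyle \frac{\ki(h-1)\rf\ell}{T}
   +\frac{\ri\rf(m\kf+h\delta)\ell}{\delta T},
   &\text{if }\Lambda_m<0.
\end{cases}
\]
\end{thm}

\begin{proof}
We have $1\le m\le\lambda-1$, and Lemma~\ref{lem:count} gives
\[
L_m=(mk+hr)u+\delta v\ge hr\ell,\qquad L_{m+1}=Tu\ge(h-1)r\ell .
\]
Substituting $\delta=\rho-mk$ shows that $\Lambda_m=m\lambda k^2-h(k-r)\rho$.
It follows that $r\Lambda_m+\rho(k-r)(mk+hr)=mk\Delta$ and
$\Lambda_m+\lambda(k-r)\delta=m\Delta$. So if $\Lambda_m\ge0$, then
\[
m\Delta R=\Lambda_mL_0+\lambda\rho(k-r)L_m
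\ge\lambda r\ell\bigl(\Lambda_m+h(k-r)\rho\bigr)=m\lambda^2k^2r\ell .
\]
If $\Lambda_m<0$, then
\[
\delta R=\rho L_m-\Lambda_mu
\ge\frac{r\ell}{T}\bigl(\rho hT-(h-1)\Lambda_m\bigr)
=\frac{r\ell}{T}\bigl(\lambda k(h-1)\delta+\rho(mk+h\delta)\bigr).\qedhere
\]
\end{proof}

\end{document}
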